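\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[]{A construction of holomorphic vertex operator algebras of minimal
weight four by means of quadratic residue codes}
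\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for almost every positive multiple $c$ of $8$, in the sense
of natural density, there is a strongly rational holomorphic vertex
operator algebra $V$ of central charge $c$ such that: (1) $V_1=0$;
(2) $V_2=\C\om$; and (3) $V_3=\C L(-1)\om$. It is enough that $c$ has four
prime factors congruent to $-1$ modulo $24$. The number of such algebras
tends to infinity along a set of central charges of density one.
\end{abstract}
\maketitle

\section{Introduction}

The moonshine vertex operator algebra (VOA) $V^\natural$ is holomorphic, has
central charge $24$, and has no vectors of weight one. Frenkel, Lepowsky and
Meurman \cite{flm} conjectured that no other VOA has these three
properties. Lam and Yamauchi \cite{ly} proved this for VOAs with a Virasoro
frame, and Dong, Jiang, Jing and Ren \cite{djjr} have recently proved it
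for all strongly rational VOAs. The next question is how far vectors of
small weight can be removed when the central charge $c$ is larger.

The relevant invariant is the \emph{minimal weight} $\mu(V)$, the first
weight in which $V$ is larger than its Virasoro subalgebra. Thus
$\mu(V^\natural)=2$. H\"ohn \cite{ho} showed that
$\mu(V)\leq\lfloor c/24\rfloor+1$ for holomorphic $V$, and Witten \cite{wi}
related the case of equality to three-dimensional gravity. For unimodular
lattices the analogous existence problem has a uniform answer. By an
averaging argument of Conway and Thompson (cf.\ \cite{mh}), the largest
minimal norm tends to infinity with the rank. No such argument is known for
VOAs, and even the condition $V_2=\C\om$ is hard to achieve.
Gem\"unden and Keller \cite{gk1,gk2} constructed orbifolds with few vectors
of small weight for $c=48$ and $72$. Keller, Roberts and Roberts \cite{krr}
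obtained minimal weight four for $c=128$ from the Barnes--Wall lattice,
assuming that a certain $3$-cocycle is trivial. See also \cite{jt} for
recent work on this problem.

Here we show that minimal weight four is not confined to special central
charges. It is attained for almost all of them.

\begin{thm}\label{main}
Let $n$ be a positive integer with at least $k\geq4$ prime factors
congruent to $-1$ modulo $24$, counted with multiplicity. Then there are at
least $k-3$ pairwise non-isomorphic strongly rational holomorphic VOAs $V$
of central charge $8n$ such that
\[
 V_1=0,\qquad V_2=\C\om,\qquad V_3=\C L(-1)\om .
\]
They have minimal weight four. For each fixed $k$, the integers $n$
satisfying the hypothesis have natural density one.
\end{thm}

In the remaining large central charges we miss by at most one primary
vector.

\begin{cor}\label{all}
For every sufficiently large $c\in8\Z$ there is a strongly rational
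holomorphic VOA $V$ of central charge $c$ with $V_1=0$ and
$\dim V_2=\dim V_3=2$.
\end{cor}

The value four cannot be improved by the usual orbifold constructions.
Indeed, let a finite group act on a lattice VOA and preserve its Heisenberg
subalgebra, with orthonormal generators $a_i$. Then it fixes the three
independent vectors $\sum a_i(-3)a_i(-1)\vac$, $\sum a_i(-2)^2\vac$ and
$L(-2)\om$, whereas the Virasoro subalgebra has dimension two in weight four.

Our construction starts from a Virasoro frame, as the argument of \cite{ly}
does, but uses it for the opposite purpose. We take an orbifold by a group
which permutes the $2c$ vectors of the frame transitively, so that only
their sum survives. Let $U=V_{E_8}$. There is a group $A$ of order $2^{15}$
such that $U^A$ agrees with the Virasoro subalgebra up to weight three. One
would like to take the orbifold of $U^{\otimes n}$ by $A$ acting diagonally,
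together with a transitive group of permutations. This fails for two
reasons. The diagonal action leaves invariants in $U_1\otimes U_1$, and for
odd $n$ it has the same obstruction in $H^3(A,\C^\times)$, or
\emph{anomaly}, as the action on $U$.

We remove both difficulties by splitting $A$ into three abelian subgroups
which have no anomaly. The tensor factors are indexed by
$\F_{d_1}\times\F_{d_2}\times\F_{d_3}$, and the $j$-th subgroup acts through
a quadratic residue code in the $j$-th coordinate. The anomaly of the
resulting $2$-group $P$ is invariant under translations. Since two nonzero
squares in $\F_{d_j}$ never have sum zero, an invariant class cannot mix the
three subgroups, and so the anomaly vanishes. No cocycle has to be computed.
The idea of reading off divisibility from the nonzeros of a cyclic code is
due to McEliece \cite{mce}, and our argument is a cohomological version of
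it. The primes $d_j$ can be chosen freely from a set of positive density,
which is why almost all central charges are reached.

We do not obtain minimal weight four for every large $c$. In particular, the
method gives nothing when $c/8$ is prime. Our examples also have large
central charge, and are far from H\"ohn's bound.

\section{Orbifolds of holomorphic vertex operator algebras}

We begin with the definitions and with the results from orbifold theory
which are needed later.

\begin{df}
A VOA is \emph{strongly rational} if it is simple, rational, $C_2$-cofinite,
self-contragredient and of CFT type. By a \emph{holomorphic} VOA we mean a
strongly rational VOA which is its own unique irreducible module. The
\emph{minimal weight} $\mu(V)$ is the least $h$ such that $V_h$ is not
contained in the subalgebra generated by the conformal vector $\om$.
\end{df}

Thus $\mu(V)\geq4$ means that $V_1=0$, $V_2=\C\om$ and $V_3=\C L(-1)\om$.
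If moreover $\dim V_4\geq3$, then $\mu(V)=4$.

Let $W$ be a holomorphic VOA and let $g\in\aut(W)$ have finite order. There
is a unique irreducible $g$-twisted module $W(g)$ \cite{dlm}. We write
$\rho(g)$ for its lowest weight. It depends only on the conjugacy class of
$g$, and $\rho(g\otimes g')=\rho(g)+\rho(g')$.

\begin{thm}[cf.\ \cite{cm,dnr,eg,ems}]\label{orb}
Let $W$ be a holomorphic VOA and $G\subset\aut(W)$ a finite solvable group
such that $\rho(g)>0$ for all $g\neq1$. Then $W^G$ is strongly rational. Its
module category is the Drinfeld center of $\mathrm{Vec}_G^{\al_G}$, where
$\al_G\in H^3(G,\C^\times)$ is the associator of the twisted modules $W(g)$.
Moreover, the following hold.
\begin{enumerate}
\item For $H\subset G$, the class $\al_H$ is the restriction of $\al_G$.
\item If $G=\la g\ra$ has order $q$, then $\al_G=0$ if and only if
$q\rho(g)\in\Z$.
\item If $\al_G=0$, there is a holomorphic VOA $V\supset W^G$ with the same
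conformal vector, which is the direct sum of $W^G$ and one irreducible
$W^G$-submodule of $W(g)$ for each conjugacy class of elements $g\neq1$.
\end{enumerate}
\end{thm}

The strong rationality of $W^G$ is proved in \cite{miy,cm}, and the module
category is determined in \cite{dnr}. Parts (1) and (3) follow from the
description of the commutative algebras in this category \cite{ds,eg},
together with \cite{hkl}. For (2), see \cite{ems}.

\begin{rem}\label{low}
We call $\al_G$ the \emph{anomaly} of $G$, and the VOA in (3) a
\emph{$G$-orbifold} of $W$. If $\rho(g)>h$ for all $g\neq1$, then a
$G$-orbifold coincides with $W^G$ in weights at most $h$. By (1), $\al_G$
vanishes as soon as the anomalies of the Sylow subgroups of $G$ vanish. Also
by (1), the anomaly of a normal subgroup is invariant under conjugation by
$G$.
\end{rem}

Let $W$ have central charge $8n$. Let $\sigma$ be an $\ell$-cycle acting on
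$W^{\otimes\ell}$, and let $\gamma\in\aut(W)$ have finite order. The
construction of Barron, Dong and Mason \cite{bdm} gives
\begin{equation}\label{cycle}
 \rho(\gamma^{\otimes\ell}\sigma)
 =\frac n3\Bigl(\ell-\frac1\ell\Bigr)+\frac{\rho(\gamma^\ell)}{\ell}.
\end{equation}
In particular, if $\sigma\neq1$ is any permutation of tensor factors, of
order $q$ and with cycle lengths $\ell_i$, then
\begin{equation}\label{perm}
 \rho(\sigma)\geq\frac n2,\qquad
 q\rho(\sigma)=\frac n3\sum_i\frac q{\ell_i}(\ell_i^2-1).
\end{equation}
The last number is an integer if $3\nmid q$ or $3\mid n$.

We also need the following standard fact. For an elementary abelian
$p$-group $E$, we write $E^*=\mathrm{Hom}(E,\F_p)$.

\begin{lem}\label{detect}
Let $E$ be an elementary abelian $p$-group, and suppose that
$\al\in H^3(E,\C^\times)$ vanishes on all subgroups of order $p$. If $p$ is
odd, suppose also that $\al$ is fixed by the inversion of $E$. Then $\al=0$.
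If $p=2$, the natural map $\Sym^3E^*=H^3(E,\F_2)\to H^3(E,\C^\times)$ is
onto.
\end{lem}

\begin{proof}
Let $p=2$. The groups $H^i(E,\C^\times)$ with $i\geq1$ are killed by $2$.
The sequence $1\to\{\pm1\}\to\C^\times\to\C^\times\to1$ therefore shows that
$H^i(E,\F_2)\to H^i(E,\C^\times)$ is onto. It also shows that the kernel for
$i=3$ is $\mathrm{Sq}^1H^2(E,\F_2)$, which is spanned by the elements
$x^2y+xy^2$. Hence $H^3(E,\C^\times)$ is the space of polynomial functions
on $E$ of degree at most three which vanish at $0$. Restriction to
$\la g\ra$ is evaluation at $g$, so $\al=0$.

If $p$ is odd, then
$H^3(E,\C^\times)\cong H^4(E,\Z)\cong\Sym^2E^*\oplus\Lambda^3E^*$. The
inversion acts by $1$ on the first summand and by $-1$ on the second. So
$\al$ is a quadratic form on $E$ which vanishes at every point.
\end{proof}

\section{A $2$-group acting on the $E_8$ lattice vertex operator algebra}

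The group described in this section is the well-known subgroup $2^{5+10}$ of
$E_8(\C)$. It preserves the Virasoro frame of $V_{E_8}$ associated with the
Reed--Muller codes of length $16$ (cf.\ \cite{dgh,gh}). We verify the
properties that we need directly.

Let $\Omega=\F_2^4$, and let $e_v$, $v\in\Omega$, be an orthonormal basis of
$\R^{16}$. We identify a function $f:\Omega\to\F_2$ with the matrix
$e_v\mapsto(-1)^{f(v)}e_v$, and $t\in\Omega$ with the matrix
$e_v\mapsto e_{v+t}$. Let $\RM(r)$ be the space of functions of degree at
most $r$, so that $\RM(2)^\perp=\RM(1)$. Put
\[
 B=\RM(2)\rtimes\Omega\subset\SO(16).
\]
We regard $\Spin(16)$ as a subset of the Clifford algebra, and denote its
element $-1$ by $\tau$. Let $f\in\RM(1)$ be nonconstant, with support
$\{v_1,\dots,v_8\}$, and choose $t$ with $f(v+t)\neq f(v)$. The element
\begin{equation}\label{kappa}
 \kappa=e_{v_1}\cdots e_{v_8}\,e_{v_1+t}\cdots e_{v_8+t}
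\end{equation}
is central in $\Spin(16)$ and does not depend on the order of the $v_i$. It
does not depend on $(f,t)$ either. Indeed, the affine group of $\Omega$ is
transitive on such pairs, and it consists of even permutations because it is
perfect.

Let $F^0\cong V_{D_8}$ be the even part of the superalgebra generated by
sixteen free fermions $\psi_v$. Let $F^s$ be the half-spin module on which
$\kappa$ acts trivially. Then
\[
 U=F^0\oplus F^s\cong V_{E_8}
\]
is a holomorphic VOA of central charge $8$ on which $\Spin(16)/\la\kappa\ra$
acts faithfully (cf.\ \cite{ffr}). The fixed point subalgebra of $\tau$ is
$F^0$. Let $A$ and $Z$ be the images in $\aut(U)$ of the inverse images in
$\Spin(16)$ of $B$ and $\RM(1)$, respectively.

\begin{prop}\label{local}
The groups $A$ and $Z$ have the following properties.
\begin{enumerate}
\item $Z$ is elementary abelian and central in $A$. There are elementary
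abelian subgroups $A_1,A_2,A_3\subset A$ which map isomorphically onto the
factors of a direct decomposition $A/Z\cong A_1\times A_2\times A_3$.
\item Every element $g\neq1$ of $Z$, $A_1$, $A_2$ or $A_3$ has
$\rho(g)=1/2$. Every element $g\neq1$ of $A$ has $\rho(g)\geq1/16$.
\item $(U^Z)_1=0$, $(U^A)_2=\C\om$ and $(U^A)_3=\C L(-1)\om$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A nonconstant $f\in\RM(1)$ has the lifts $\pm e_f$, where
$e_f=e_{v_1}\cdots e_{v_8}$ and $e_f^2=1$. The support of $f$ meets that of
any element of $\RM(2)$ in an even number of points, so $e_f$ commutes with
the lifts of $\RM(2)$. Let $t\in\Omega$ be nonzero. If $f(v+t)=f(v)$, then
$t$ permutes the $v_i$ by four transpositions, and its lifts commute with
$e_f$. Otherwise their commutator with $e_f$ is the element $\kappa$ of
\eqref{kappa}, which acts trivially on $U$. The constant functions lift to
central elements of order at most two. Hence $Z$ is central and elementary
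abelian, and
\[
 A/Z\cong\bigl(\RM(2)/\RM(1)\bigr)\times\Omega .
\]
Write $\Omega=\F_2\times\F_8$ with coordinates $(s,y)$, choose
$\eta\in\F_8\setminus\F_2$, and put
\[
 B_1=\Omega,\qquad
 B_2=\{\mathrm{Tr}(a(s+\eta)y)\mid a\in\F_8\},\qquad
 B_3=\{\mathrm{Tr}(ay^3)\mid a\in\F_8\}.
\]
Then $\RM(2)=\RM(1)\oplus B_2\oplus B_3$. For fixed $s$, the maps
$y\mapsto(s+\eta)y$ and $y\mapsto y^3$ are permutations of $\F_8$. So all
nonzero words of $B_2$ and $B_3$ have weight $8$. Every nonidentity element
of $B_j$ is therefore an involution of trace zero, and its lifts have order
two. It follows that the inverse image of $B_j$ in $\Spin(16)$ is elementary
abelian. We take for $A_j$ the image of a complement to $\la\tau\ra$ in it.

(2) Let $L=D_8^+\cong E_8$. An element $g\in\Spin(16)$ of finite order is
conjugate to $\exp(2\pi i\,h(0))$ for some $h\in\R^8$. The twisted module is
then $V_{L+h}$, up to the sign of $h$ \cite{dm}, and so
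$\rho(g)=\min_{\lambda\in L}|\lambda+h|^2/2$. For $\tau$ we may take
$h=(1,0^7)$. For the lifts of an involution of trace zero we may take
$h=(\pm\frac12,\frac12,\frac12,\frac12,0^4)$. In these cases $|h|^2=1$ and
$2h\in L$, so all $|\lambda+h|^2$ are positive integers and $\rho(g)=1/2$.
An arbitrary $g\neq1$ in $A$ has $g^4=1$. Then $4h\in L$ and $h\notin L$,
which gives $\rho(g)\geq1/16$.

(3) Since $\tau\in Z$, it is enough to consider $F^0$. Its weight one
subspace is spanned by the vectors $\psi_v(-\frac12)\psi_w(-\frac12)\vac$
with $v\neq w$. Each of them is negated by an affine function separating $v$
and $w$, so $(U^Z)_1=0$.

A monomial in the fermions is fixed by $\RM(2)$ exactly when the set of
indices which occur an odd number of times is a word of $\RM(1)$. If this
set is not empty, the monomial has weight at least $4$. If it is empty, each
index that occurs contributes at least $2$ to the weight. So the fixed
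monomials of weights $2$ and $3$ are
$\psi_v(-\frac32)\psi_v(-\frac12)\vac$ and
$\psi_v(-\frac52)\psi_v(-\frac12)\vac$. The translations permute each of
these two families transitively. Thus $(U^A)_2$ and $(U^A)_3$ are
one-dimensional.
\end{proof}

\section{Quadratic residue codes and the anomaly}

Let $p\in\{2,3\}$ and let $d\equiv-1\pmod{24}$ be a prime. Then $p$ is a
square modulo $d$, and $-1$ is not. Fix a primitive $d$-th root of unity
$\zeta\in\overline{\F}_p$. Consider the span of the functions
$i\mapsto\zeta^{ri}$ on $\F_d$, where $r$ runs through the nonzero squares.
It is stable under the Frobenius map, and hence is spanned by
$\F_p$-valued functions. These form the \emph{quadratic residue code}
$Q_{d,p}$ of dimension $(d-1)/2$. The next lemma is classical
(cf.\ \cite[Chapter 16]{ms}).

\begin{lem}\label{qr}
The code $Q_{d,p}$ is translation invariant and self-orthogonal, and no
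coordinate vanishes identically on it. The words of $Q_{d,2}$ take arbitrary
values on any set of at most three points.
\end{lem}

\begin{proof}
Self-orthogonality holds because a sum of two nonzero squares is nonzero.
The other two parts of the first assertion are clear. If the second
assertion fails, there is a polynomial $w(t)=\sum_{i\in I}t^i$ with
$1\leq|I|\leq3$ which vanishes at $\zeta^r$ for all nonzero squares $r$.
This is impossible for $|I|\leq2$. If $|I|=3$, then $w(t)w(t^{-1})$ vanishes
at all nontrivial $d$-th roots of unity and equals $1$ at $t=1$. So it is
congruent to $1+t+\cdots+t^{d-1}$ modulo $t^d-1$. It has at most nine terms,
contrary to $d\geq23$.
\end{proof}

Now fix primes $d_1,d_2,d_3\equiv-1\pmod{24}$, not necessarily distinct, and
put
\[
 X=\F_{d_1}\times\F_{d_2}\times\F_{d_3},\qquad W=U^{\otimes X}.
\]
Let $K\cong X$ be the group of translations, acting on $W$ by permuting the
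factors. Let $Q_j$ be the code $Q_{d_j,2}$, regarded as a space of functions
on $X$ which depend only on $x_j$. Let $C$ be the span of the products $ff'$
with $f\in Q_j$, $f'\in Q_l$ and $j\neq l$.

For $a\in A$ with $a^2=1$ and $f:X\to\F_2$, write
$a^f=(a^{f(x)})_{x\in X}\in A^X\subset\aut(W)$. Define
\begin{align*}
 P_j&=\la a^f\mid a\in A_j,\ f\in Q_j\ra\cong A_j\otimes Q_j,\\
 N&=\la z^f\mid z\in Z,\ f\in C\ra\cong Z\otimes C .
\end{align*}
The group $N$ is central in $A^X$. We have
$[a^f,b^{f'}]=[a,b]^{ff'}$, and therefore $[P_j,P_l]\subset N$. Thus
$P=NP_1P_2P_3$ is a $2$-group. By considering its image in $(A/Z)^X$, we
obtain a central extension
\begin{equation}\label{ext}
 1\longrightarrow N\longrightarrow P\longrightarrow
 S=P_1\times P_2\times P_3\longrightarrow1 .
\end{equation}
By Lemma \ref{qr}, $P$ projects onto each factor of $A^X$. The groups $N$
and $P_j$ are normalized by $K$, and we set
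\[
 G=P\rtimes K .
\]
This is a solvable group of automorphisms of $W$.

\begin{prop}\label{fixed}
We have $(W^G)_1=0$, $(W^G)_2=\C\om$ and $(W^G)_3=\C L(-1)\om$.
\end{prop}

\begin{proof}
Let $1\leq h\leq3$. The space $W_h$ has a basis of pure tensors
$\bigotimes_xw_x$ in which each $w_x$ is homogeneous and is an eigenvector
of $Z$, say with character $u_x\in Z^*$. At most three of the $w_x$ have
positive weight, so the set $I=\{x\mid u_x\neq0\}$ has at most three
elements. These tensors are eigenvectors of $N$, and such a tensor is fixed
by $N$ if and only if
\begin{equation}\label{orth}
 \sum_{x\in I}f(x)u_x=0\qquad\text{for all }f\in C .
\end{equation}
Suppose that $I$ is not empty. Since $|I|\leq3$, there are $x\in I$ and $j$
such that no other point of $I$ has $j$-th coordinate $x_j$. By Lemma
\ref{qr}, some $f\in Q_j$ equals $1$ at $x$ and vanishes on the rest of $I$.
Choose $l\neq j$ and $f'\in Q_l$ with $f'(x)=1$. Then $ff'$ violates
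\eqref{orth}.

So in a tensor fixed by $N$, all the $w_x$ lie in $U^Z$. As $(U^Z)_1=0$ and
$h\leq3$, only one of them has positive weight. It follows that $(W^N)_h$ is
the direct sum of one copy of $(U^Z)_h$ for each $x\in X$. The group $P$
acts on each copy through all of $A$, and $K$ permutes the copies regularly.
Hence $(W^G)_h\cong(U^A)_h$, and Proposition \ref{local}(3) applies.
\end{proof}

\begin{prop}\label{heavy}
We have $\rho(g)>3$ for all $g\in G$ with $g\neq1$.
\end{prop}

\begin{proof}
First let $g\notin P$. Its image in $K$ has cycles of some odd length
$\ell\geq23$. Since $A$ is a $2$-group, each of its elements is an
$\ell$-th power. So on each cycle, $g$ is conjugate under $A^\ell$ to an
element $\gamma^{\otimes\ell}\sigma$ with $\gamma\in A$. By \eqref{cycle},
$\rho(g)\geq(23-1/23)/3>3$.

Next let $g\in P\setminus N$, and suppose that its image in the factor $P_j$
of $S$ is nontrivial. Then $g_x\neq1$ for all $x$ with a certain value of
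$x_j$. There are at least $23^2$ such points, so $\rho(g)\geq23^2/16$ by
Proposition \ref{local}(2).

Finally let $g\in N$. Applying a suitable element of $Z^*$ to the components
of $g$, we obtain a nonzero $f\in C$ whose support is contained in that of
$g$. As $f$ is a sum of functions of two coordinates, its sum over any box
$\{x_1,y_1\}\times\{x_2,y_2\}\times\{x_3,y_3\}$ with $x_j\neq y_j$ is zero.
Fix $x$ with $f(x)=1$. Since all $d_j\geq23$, there are $22$ such boxes
which meet pairwise only in $x$. Each of them contains a second point of the
support of $f$. Thus $g$ has at least $23$ nontrivial components, and
$\rho(g)\geq23/2$.
\end{proof}

The following is the main step of the construction.

\begin{prop}\label{anomaly}
The anomaly $\al_G$ vanishes.
\end{prop}

\begin{proof}
By Remark \ref{low}, we may treat the Sylow subgroups separately. For odd
$p$, a Sylow $p$-subgroup $E$ may be taken in $K$. It is elementary abelian,
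with $p\neq3$, and it is inverted by the permutation $x\mapsto-x$ of the
tensor factors. By \eqref{perm} and Theorem \ref{orb}(2), its cyclic
subgroups have no anomaly. Hence $\al_E=0$ by Lemma \ref{detect}.

It remains to consider $\al=\al_P$, which is invariant under $K$. If $g$
lies in $N$ or in some $P_j$, then $\rho(g)\in\frac12\Z$ by Proposition
\ref{local}(2). Theorem \ref{orb}(2) and Lemma \ref{detect} now give
\begin{equation}\label{res}
 \al|_N=0,\qquad \al|_{P_j}=0\quad(j=1,2,3).
\end{equation}
We show that these equations force a $K$-invariant class to be zero.

The characters of $K$ over $\overline{\F}_2$ are indexed by triples
$(r_1,r_2,r_3)$ with $r_j\in\F_{d_j}$. Let $J\subset\{1,2,3\}$. We say that
a character has \emph{type} $J$ if $r_j$ is a nonzero square for $j\in J$
and $r_j=0$ for $j\notin J$. By construction, the characters which occur in
$P_j^*$ have type $\{j\}$, and those which occur in $N^*$ have types of
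size two. A sum of one or two nonzero squares is nonzero. Therefore, if a
product of three characters of types $J_1,J_2,J_3$ is trivial, each $j$ lies
in all of the $J_i$ or in none, and so $J_1=J_2=J_3$. Consequently
\begin{gather}
 (S^*\otimes N^*\otimes N^*)^K=(S^*\otimes S^*\otimes N^*)^K=0,\label{mixed}\\
 (S^*\otimes S^*\otimes S^*)^K
 =\bigoplus_{j=1}^3(P_j^*\otimes P_j^*\otimes P_j^*)^K.\label{pure}
\end{gather}

The Lyndon--Hochschild--Serre spectral sequence of \eqref{ext} gives a
$K$-stable filtration
\[
 H^3(P,\C^\times)=\mathcal F^0\supset\mathcal F^1\supset
 \mathcal F^2\supset\mathcal F^3 .
\]
Here $\mathcal F^1$ is the kernel of the restriction to $N$, and
$\mathcal F^3$ is the image of the inflation from $S$. Since $N$ is central,
$\mathcal F^1/\mathcal F^2$ and $\mathcal F^2/\mathcal F^3$ are subquotients
of
\begin{align*}
 H^1(S,H^2(N,\C^\times))&\cong S^*\otimes\Lambda^2N^*,\\
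 H^2(S,H^1(N,\C^\times))&\cong\Sym^2S^*\otimes N^*,
\end{align*}
respectively. As $|K|$ is odd, taking $K$-invariants is exact on finite
abelian $2$-groups. By \eqref{mixed}, these two subquotients have no nonzero
invariants. Now $\al\in\mathcal F^1$ by \eqref{res}, and hence
$\al\in\mathcal F^3$.

By Lemma \ref{detect}, $\mathcal F^3$ is a quotient of
$S^*\otimes S^*\otimes S^*$. Using exactness again and \eqref{pure}, we can
write $\al=\sum_j\pi_j^*\beta_j$, where $\beta_j\in H^3(P_j,\C^\times)$ and
$\pi_j:P\to S\to P_j$ is the projection. On the subgroup $P_j$, the map
$\pi_j$ is the identity and the other two projections are trivial. Thus
$\beta_j=\al|_{P_j}=0$ by \eqref{res}, and $\al=0$.
\end{proof}

\section{Existence of vertex operator algebras of minimal weight four}

We can now produce the basic examples.

\begin{thm}\label{seed}
Let $d_1,d_2,d_3$ be primes congruent to $-1$ modulo $24$. Then there is a
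holomorphic VOA of central charge $8d_1d_2d_3$ and minimal weight four.
\end{thm}

\begin{proof}
By Propositions \ref{heavy} and \ref{anomaly} and Theorem \ref{orb}, there
is a $G$-orbifold $V$ of $W$. It agrees with $W^G$ up to weight three, so
$\mu(V)\geq4$ by Proposition \ref{fixed}. Let $L_x(m)$ be the Virasoro
operators of the factor $x$. Then $(W^G)_4$ contains the independent vectors
$L(-4)\vac$, $L(-2)^2\vac$ and $\sum_xL_x(-2)^2\vac$. Hence $\mu(V)=4$.
\end{proof}

To pass to multiples of these central charges we use permutation orbifolds.
For a permutation group $H$, let $o(H)$ be the number of its orbits on
unordered pairs of distinct points.

\begin{prop}\label{step}
Let $V$ be a holomorphic VOA of central charge $8n>64$ with $\mu(V)=4$. Let
$H$ be one of the following transitive groups of degree $m$, where $d$
denotes a prime congruent to $-1$ modulo $24$:
\begin{enumerate}
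\item the regular cyclic group of order $m$, where $3\nmid m$ or $3\mid n$;
\item the group of maps $x\mapsto a^2x+b$ of $\F_d$ with $a\neq0$, where
$m=d$;
\item the group of maps $(y,x)\mapsto(y+f(x),x+b)$ of $\F_3\times\F_d$ with
$f\in Q_{d,3}$, where $m=3d$.
\end{enumerate}
Then $V^{\otimes m}$ has an $H$-orbifold $V'$. It has central charge $8nm$
and minimal weight four, and
\begin{equation}\label{dim4}
 \dim V'_4=\dim V_4+o(H).
\end{equation}
\end{prop}

\begin{proof}
The groups are solvable, and we check that $\al_H=0$. In case (1) this
follows from \eqref{perm} and Theorem \ref{orb}(2). The same argument
applies to the Sylow subgroups in case (2), since they are cyclic and
$|H|=d(d-1)/2$ is prime to $3$. It also applies to the Sylow $d$-subgroup in
case (3).

The other Sylow subgroup in case (3) is $Q_{d,3}$. An element $f$ of weight
$w$ is a product of $w$ disjoint $3$-cycles, so $3\rho(f)=8nw/3$. By Lemma
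\ref{qr}, $w\equiv\sum_xf(x)^2\equiv0\pmod3$, and hence $3\rho(f)\in\Z$.
The permutation $(y,x)\mapsto(-y,x)$ inverts $Q_{d,3}$. So this subgroup has
no anomaly, by Lemma \ref{detect}.

Thus $V'$ exists. By \eqref{perm}, $\rho(\sigma)\geq n/2>4$ for all
$\sigma\neq1$, so $V'$ agrees with $(V^{\otimes m})^H$ up to weight four.
Since $V_1=0$, the space $(V^{\otimes m})_h$ is a sum of $m$ copies of $V_h$
for $1\leq h\leq3$. For $h=4$ there are, in addition, the vectors with $\om$
in two factors and $\vac$ in the others. Taking invariants gives
$\mu(V')\geq4$ and \eqref{dim4}. Since $\dim V_4\geq3$, we have $\mu(V')=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $n=d_0d_1d_2d_3\,p_1\cdots p_{k-4}\,m$, where the $d_j$ and $p_i$ are
primes congruent to $-1$ modulo $24$. We start from the VOA of central
charge $8d_1d_2d_3$ given by Theorem \ref{seed}. If $3\nmid m$, we apply
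Proposition \ref{step}(1) in degree $d_0m$. If $3\mid m$, we apply
Proposition \ref{step}(3) in degree $3d_0$, and then Proposition
\ref{step}(1) in degree $m/3$. In both cases we obtain a holomorphic VOA of
minimal weight four and central charge $8d_0d_1d_2d_3m$.

Now apply Proposition \ref{step} in the degrees $p_1,\dots,p_{k-4}$
successively. In degree $p_i$ we may use the group (1), for which
$o(H)=(p_i-1)/2>1$. We may also use the group (2), for which $o(H)=1$
because $-1$ is not a square. Use (2) in the first $i$ steps and (1) in the
others, for $i=0,\dots,k-4$. This gives $k-3$ holomorphic VOAs of central
charge $8n$ and minimal weight four. By \eqref{dim4} their weight four
subspaces have different dimensions, so no two are isomorphic.

Finally, by Dirichlet's theorem the primes congruent to $-1$ modulo $24$
contain $k$ disjoint sets $\Pi_1,\dots,\Pi_k$, each with a divergent sum of
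reciprocals. The integers with no prime factor in $\Pi_i$ have upper density
at most $\prod_{p\in\Pi_i}(1-1/p)=0$. Hence almost all $n$ have a prime
factor in each $\Pi_i$, and these $n$ satisfy the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Every integer $n>23^4\cdot47^4$ can be written as $23^4a+47^4b$ with
$a,b\geq1$. By Theorem \ref{main}, there are holomorphic VOAs of minimal
weight four with central charges $8\cdot23^4a$ and $8\cdot47^4b$. Their
tensor product is holomorphic of central charge $8n$, and its weight one
subspace is zero. Its subspaces of weights two and three are spanned by the
two conformal vectors and by their images under $L(-1)$, respectively.
\end{proof}

\end{document}
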